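\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand\supp{\operatorname{supp}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newcommand\bx{\mathbf x}
\newcommand\bg{\mathbf g}
\newcommand\bh{\mathbf h}
\newcommand\bu{\mathbf u}
\newcommand\cH{\mathcal H}
\newcommand\cE{\mathcal E}
\newcommand\fS{\mathfrak S}
\newcommand\la{\langle}
\newcommand\ra{\rangle}

\title{The exact support of Dunkl translations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the distribution $\gamma_{x,y}$ which represents Dunkl translations, for an arbitrary finite reflection group. We show first that, for regular $x$ and $y$, it has a real analytic density outside explicit hyperplanes. Next we prove that it is always supported in the orbit of a convex polytope, which is defined by Horn type inequalities and does not depend on the multiplicity. Finally, if the multiplicity avoids a locally finite union of hyperplanes, we prove that this orbit is exactly the support, for almost all $x$ and $y$.
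\end{abstract}

\maketitle

\section{Introduction}

In Dunkl's deformation of Fourier analysis \cite{D,R2}, translations are defined through the spectral side. They are represented by distributions,
$$
(\tau_xf)(y)=\la\gamma_{x,y},f\ra ,
$$
for which there is an explicit formula in dimension one \cite{R1}, but not in general.

A first question is where $\gamma_{x,y}$ lives. Trim\`eche \cite{T} confined it to a ball. Amri, Anker and Sifi \cite{AAS} replaced the ball by a spherical shell and, for crystallographic groups, by a smaller set given by three inequalities in the dominance order. See also \cite{DH} for translates of functions supported in a ball. More is known about the symmetrization of $\gamma_{x,y}$ when the multiplicity comes from a symmetric space. It then describes the sum of two independent random points on two orbits, and its support is the solution of Horn's problem \cite{Kl,KT,BS,KLM}. For a general multiplicity no such model is available, and $\gamma_{x,y}$ changes sign. To find the support one must show that cancellation is complete outside some set, and also that it leaves no holes inside.

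We prove that Horn's problem still gives the answer, for every finite reflection group $G$. In Section \ref{s:horn} we attach to $G$ a convex polyhedral cone $\cH$, by Schubert calculus. Our main result, in Section \ref{s:support}, is the formula
$$
\supp\gamma_{x,y}=\{\,z\mid(x_+,y_+,(-z)_+)\in\cH\,\}.
$$
The inclusion $\subset$ holds for all multiplicities $k\ge0$ and all $x,y$. Equality holds for almost all $(x,y)$ as soon as $k$ is nonresonant, for instance constant and irrational. We do not settle the equality for resonant multiplicities.

The proof rests on two further results. In Section \ref{s:analytic} we show that $\gamma_{x,y}$ has an analytic density outside explicit hyperplanes. For real, complex and quaternionic matrices, the symmetrized statement appears in \cite{CMZ}. In Section \ref{s:wall} we expand the singularity along such a hyperplane in terms of the translations of a parabolic subgroup.

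Several ideas come from elsewhere. The differential equation in Lemma \ref{l:asymp} was used by R\"osler and de Jeu \cite{RJ} in regular directions and by Langen \cite{L} in singular ones. Lemma \ref{l:thom} is an algebraic version of localization on symplectic quotients \cite{JK,TW}. The reduction to parabolic subgroups along faces parallels \cite{BK,Re}, and the problem of holes is that of lacunas for hyperbolic operators \cite{ABG}. For dihedral groups, Horn type inequalities were obtained in \cite{BeK} for polygons in buildings.

\section{Background}\label{s:background}

We fix the notation and list the facts that we use. General references are \cite{J,R2}.

Let $R$ be a reduced root system in $V=\mathbb R^N$, not necessarily crystallographic. We assume that the roots have length $1$ and span $V$. This is no restriction, as Dunkl translations are ordinary translations in the directions orthogonal to $R$. Let $G$ be the reflection group, $\ell$ its length function, $g_0$ its longest element, $R^+$ a positive subsystem and $C$ the open positive chamber. The point of $Gx$ in $\overline C$ is denoted by $x_+$. The hyperplanes $\alpha^\perp$ are called \emph{mirrors}, and points on no mirror are \emph{regular}.

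Given a $G$--invariant multiplicity $k\ge0$, set
$$
T_\eta f(x)=\partial_\eta f(x)+\sum_{\alpha\in R^+}k_\alpha\la\alpha,\eta\ra\frac{f(x)-f(\sigma_\alpha x)}{\la\alpha,x\ra},
\qquad w(x)=\prod_{\alpha\in R^+}|\la\alpha,x\ra|^{2k_\alpha}.
$$
The Dunkl kernel $E(\cdot,\xi)$ is the unique analytic solution of
\begin{equation}\label{eigen}
T_\eta E(\cdot,\xi)=\la\eta,\xi\ra E(\cdot,\xi)\quad\forall\,\eta\in V,\qquad E(0,\xi)=1 .
\end{equation}
It is entire and symmetric, with $E(gx,g\xi)=E(x,\xi)$ and $E(ax,\xi)=E(x,a\xi)$. With $\mathcal Df(\xi)=c^{-1}\int f(z)E(-iz,\xi)w(z)\,dz$ and $c=\int e^{-|z|^2/2}w(z)\,dz$, translations are given by
$$
(\tau_xf)(y)=\la\gamma_{x,y},f\ra=\frac1c\int_V\mathcal Df(\xi)\,E(ix,\xi)\,E(iy,\xi)\,w(\xi)\,d\xi .
$$
We need the following known properties.
\begin{itemize}
\item[(P1)] $|\partial_x^\beta E(ix,\xi)|\le|\xi|^{|\beta|}$ for $x,\xi\in V$ \cite{R2}. For complex $k$ with $\Re k\ge0$, the kernel is holomorphic in $k$ and $|E(ix,\xi)|\le|G|^{1/2}$ \cite{J,O}.
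\item[(P2)] For regular $x$, $|E(ix,\xi)|\le C_x\prod_{\alpha\in R^+}(1+|\la\alpha,\xi\ra|)^{-k_\alpha}$ \cite[Theorem 2.2]{L}.
\item[(P3)] $\gamma_{x,y}$ is supported in $\{\,||x|-|y||\le|z|\le|x|+|y|\,\}$ \cite[Theorem 5.1]{AAS}.
\item[(P4)] Let $\Delta(x)=\prod_{\alpha\in R^+}\la\alpha,x\ra$ and $a(x,\xi)=\sum_g\det g\,e^{\la gx,\xi\ra}$. If $k\equiv1$, then $\sum_gE(gx,\xi)$ is a constant multiple of $a(x,\xi)/(\Delta(x)\Delta(\xi))$ \cite{O}.
\end{itemize}

It is convenient to treat the three variables symmetrically. For $\bx=(x_1,x_2,x_3)\in V^3$, let $p(\bx)=x_1+x_2+x_3$ and $\cE(\bx,\xi)=\prod_jE(ix_j,\xi)$. The group $G^3$ acts on $V^3$, and $\sigma_\alpha^{(j)}$ denotes the reflection in the $j$th variable. For a real polynomial $f$ on $V$, set
$$
\Gamma_f(\bx)=\int_Vf(i\xi)\,\cE(\bx,\xi)\,w(\xi)\,d\xi,\qquad
\Gamma=\Gamma_1,\qquad K=\sum_{\bg\in G^3}\Gamma\circ\bg .
$$
These are real distributions on the open set where at least two of the $x_j$ are regular. Indeed, pairing with a test function in one regular variable produces rapid decay in $\xi$, and the result is smooth in the other two variables. On the set of regular $z$,
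\begin{equation}\label{density}
\gamma_{x,y}=c^{-2}\,\Gamma(x,y,-z)\,w(z)\,dz .
\end{equation}
In the same way, $K$ gives the density of the symmetrized distribution
$$
\gamma^G_{x,y}=|G|^{-2}\sum_{g,h\in G}\gamma_{gx,hy}\,,
$$
which represents the product of two generalized Bessel functions.

\section{The Horn cone of a finite reflection group}\label{s:horn}

Let $\Omega$ be the set of unit vectors which span an intersection of mirrors. For $\mu\in\Omega$, let
$$
R_\mu=\{\alpha\in R\mid\la\alpha,\mu\ra>0\},\qquad\pi_\mu(\xi)=\prod_{\alpha\in R_\mu}\la\alpha,\xi\ra .
$$
Each orbit in $\Omega$ contains exactly one $\omega\in\overline C$. Once $\omega$ is fixed, we write
$$
n=|R_\omega|,\qquad\kappa=\sum_{\alpha\in R_\omega}k_\alpha,\qquad V_L=\omega^\perp,\qquad R_L=R\cap V_L .
$$
The reflection group $G_L$ of $R_L$ is the stabilizer of $\omega$, and it has rank $N-1$. Objects attached to $(V_L,R_L,k)$ carry the index $L$, and $x_L$ is the projection of $x$ on $V_L$. In rank $0$ all the kernels are equal to $1$.

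A \emph{wall form} is a linear form
$$
t(\bx)=\la\mu_1,x_1\ra+\la\mu_2,x_2\ra+\la\mu_3,x_3\ra
$$
with $\mu_1,\mu_2,\mu_3$ in one orbit $G\omega\subset\Omega$. Its kernel is a \emph{wall}. The components of the complement of the walls in $C^3$ are the \emph{cells}. Write $\mu_j=u_j^{-1}\omega$, with $u_j$ shortest in $G_Lu_j$, so that $t(\bx)=\la\omega,p(\bu\bx)\ra$. For $\alpha\in R_\omega$, let $m_\alpha=\#\{j\mid u_j^{-1}\alpha<0\}-1$, and set
\begin{equation}\label{index}
\nu(t)=\sum_{\alpha\in R_\omega}m_\alpha=\ell(u_1)+\ell(u_2)+\ell(u_3)-n,\qquad
\nu_k(t)=\sum_{\alpha\in R_\omega}m_\alpha k_\alpha .
\end{equation}
Notice that $-t$ is also a wall form, with $\nu(-t)=n-\nu(t)$.

A point $\bx\in C^3$ of the wall $t=0$ is \emph{generic} if it lies on no other wall and if, for each $j$, the numbers $\la\mu,x_j\ra$, $\mu\in G\omega$, are distinct. The other points lie in finitely many subspaces of codimension $2$. If $\bx$ is generic, then $(\bu\bx)_L$ belongs to a cell of $G_L$. Otherwise, for some $\bh\in G_L^3$, the vector $p(\bh\bu\bx)$ would be orthogonal to a plane which contains $\omega$ and is an intersection of mirrors. This plane contains some $\mu\in\Omega\setminus\{\pm\omega\}$, and $\bx$ would lie on a second wall.

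We now recall equivariant Schubert classes \cite{H,KK,Bi}. For $u$ shortest in $G_Lu$, there is a polynomial $\fS_u(\xi,\eta)$ on $V\times V$, homogeneous of degree $\ell(u)$ and $G_L$--invariant in $\xi$, such that
\begin{equation}\label{schubert}
\fS_u(\xi,g^{-1}\xi)=0\ \text{ unless }g\ge u,\qquad
\fS_u(\xi,u^{-1}\xi)=\prod_{\alpha\in R_\omega,\,u^{-1}\alpha<0}\la\alpha,\xi\ra .
\end{equation}
Here $\ge$ is the Bruhat order. The construction only uses the divided differences $\partial_g$, so it applies to every finite reflection group. One solves the unitriangular system $(\partial_{g^{-1}}\fS_u)(\eta,\eta)=\delta_{g,u}$, with $\partial$ acting on $\xi$, and one averages over $G_L$. Then \eqref{schubert} is read off from the expansion of $f(g\eta)$ in the $\partial_{v^{-1}}f(\eta)$, $v\le g$.

Given a wall form $t$, set
$$
\vartheta_t(\xi;\eta_1,\eta_2,\eta_3)=\sum_{g\in G}\frac{\fS_{u_1}(g\xi,\eta_1)\,\fS_{u_2}(g\xi,\eta_2)\,\fS_{u_3}(g\xi,\eta_3)}{\pi_\omega(g\xi)} .
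$$
Since $\Delta\vartheta_t$ is an antisymmetric polynomial in $\xi$, $\vartheta_t$ is a polynomial. It is $G$--invariant in $\xi$ and homogeneous of degree $\nu(t)$. Thus it vanishes if $\nu(t)<0$, and it is a constant if $\nu(t)=0$. We call $t$ a \emph{Horn form} if $\nu(t)=0$ and $\vartheta_t\neq0$. The \emph{Horn cone} is
$$
\cH=\{\,\bx\in\overline C^{\,3}\mid t(\bx)\ge0\text{ for every Horn form }t\,\}.
$$
Each cell is contained in $\cH$ or disjoint from it.

For a Weyl group, the constant $\vartheta_t$ is a nonzero multiple of the intersection number of three Schubert classes in a generalized Grassmannian. Then $\cH$ is the eigenvalue cone of \cite{Kl,BS,KLM}. We shall not use this fact.

We study $\cH$ through the multiplicity $k\equiv1$. For a family $A$ of positive roots, let $S_A$ be the image of the Lebesgue measure on $\mathbb R_+^A$ under $(a_\alpha)\mapsto\sum a_\alpha\alpha$. Its Laplace transform is $\prod_{\alpha\in A}\la\alpha,\xi\ra^{-1}$. If $A$ spans $V$, then $S_A$ is a function, which is locally polynomial outside the hyperplanes $\mu^\perp$, $\mu\in\Omega$. By (P4), for $k\equiv1$ the kernel $K$ is a nonzero multiple of $F(\bx)/\prod_j\Delta(x_j)$, where
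$$
F(\bx)=\frac1{(2\pi)^N}\int_V\frac{\prod_ja(x_j,i\xi)}{\Delta(i\xi)}\,d\xi=\sum_{\bg\in G^3}\det\bg\;S_{R^+}(p(\bg\bx)) .
$$
The second equality comes from shifting the contour from $iV$ to $\rho+iV$, with $\rho\in C$. This is allowed because, after pairing with a test function in $\bx$, the integrand is entire and rapidly decreasing in vertical strips. Hence $F$ is a nonzero function, which is polynomial on each cell.

\begin{lemma}\label{l:thom}
Let $t$ be a wall form and let $D_t=\vartheta_t(\partial_{x_1};\partial_{x_1},\partial_{x_2},\partial_{x_3})$.
\begin{itemize}
\item[(i)] $D_tF=0$ on $C^3\cap\{t<0\}$. In particular, $F$ vanishes on $C^3\setminus\cH$.
\item[(ii)] Let $\bx^0$ be a generic point of the wall $t=0$. Assume that $F_L\not\equiv0$ on the cell containing $(\bu\bx^0)_L$. Then $D_tF$ vanishes in no neighborhood of $\bx^0$. If moreover $\nu(t)<n$, then $D_tF\not\equiv0$ on the adjacent cell where $t>0$.
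\end{itemize}
\end{lemma}

\begin{proof}
By the invariance of $\vartheta_t$, the operator $D_t$ multiplies $e^{\la p(\bg\bx),\xi\ra}$ by $\vartheta_t(\xi;g_1^{-1}\xi,g_2^{-1}\xi,g_3^{-1}\xi)$. Hence
$$
D_t\,\frac{\prod_ja(x_j,\xi)}{\Delta(\xi)}=\sum_{g\in G}\Theta(g\xi),\qquad
\Theta(\xi)=\frac{\prod_j\fS_{u_j}(\xi,\partial_{x_j})\,a(x_j,\xi)}{\pi_\omega(\xi)\,\Delta(\xi)} .
$$
Each of the three factors in the numerator is divisible by $\Delta(\xi)$, so $\Theta$ is entire. The $|G|$ terms have the same integral over $iV$. Shifting the contour for $\Theta$, we get
\begin{equation}\label{DtF}
D_tF=|G|\sum_{\bg\in G^3}\det\bg\;\bigl(q_\bg(\partial)S\bigr)(p(\bg\bx)),
\end{equation}
where $q_\bg(\xi)=\prod_j\fS_{u_j}(\xi,g_j^{-1}\xi)$ and $S=S_{R_L^+}*S_{R_\omega}*S_{R_\omega}$.

The function $S$ is supported in $\{\la\omega,\cdot\ra\ge0\}$. If $q_\bg\neq0$, then $g_j\ge u_j$ for each $j$. So $\la\omega,p(\bg\bx)\ra\le t(\bx)$ on $C^3$, with strict inequality unless $\bg\in G_L^3\bu$. This proves (i). It also shows that, near $\bx^0$, only the terms $\bg=\bh\bu$ with $\bh\in G_L^3$ remain in \eqref{DtF}.

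By homogeneity, there is a nonzero positive measure $m$ with compact support in $V_L$ such that
$$
S(t\omega+v)=t_+^{2n-1}\int S_{R_L^+}(v-tv')\,dm(v'),\qquad v\in V_L .
$$
For $v$ near $p(\bh\bu\bx^0)_L$ and $t$ small, the integral is a polynomial in $(t,v)$. By \eqref{schubert}, $q_{\bh\bu}$ is a product of $l=n+\nu(t)$ roots in $R_\omega$, and $q_{\bh\bu}(\omega)$ is a positive number independent of $\bh$. Summing over $\bh$, we obtain near $\bx^0$
$$
D_tF=c'\,F_L((\bu\bx)_L)\;\partial_t^{\,l}\,t_+^{2n-1}+\cdots,\qquad c'\neq0,
$$
where the dots stand for finitely many terms of higher homogeneity in $t$. The leading term is not zero. If $\nu(t)<n$, then $\partial_t^{\,l}t_+^{2n-1}$ is a nonzero multiple of $t^{n-1-\nu(t)}$ on $t>0$. This proves (ii).
\end{proof}

\section{Analyticity of the translation kernel}\label{s:analytic}

In this section we show that $\Gamma$ belongs to a finite differential system with simple poles.

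\begin{theorem}\label{t:analytic}
Let $k\ge0$. There is an integer $d\ge1$ such that, outside the walls and the mirrors $\la\alpha,x_j\ra=0$, the vector
$$
\Phi=(\Gamma_f\circ\bg),\qquad\bg\in G^3,\quad f\text{ a monomial of degree}<d,
$$
satisfies a linear system $d\Phi=\mathcal A\,\Phi$. The coefficients of $\mathcal A$ are rational, with at most simple poles along these hyperplanes.

In particular, for regular $x$ and $y$, the distribution $\gamma_{x,y}$ has a real analytic density outside the mirrors and the hyperplanes
$$
\la\mu,z\ra=\la\mu,gx+hy\ra\qquad(\mu\in\Omega,\ g,h\in G).
$$
\end{theorem}

\begin{proof}
By \eqref{eigen}, the Dunkl operators in any one of the three variables satisfy
\begin{equation}\label{eq1}
T_\eta\Gamma_f=\Gamma_{\la\eta,\cdot\ra f} .
\end{equation}
Next let $\mu\in\Omega$. Using \eqref{eigen} in the variable $\xi$, we find
$$
\partial_\mu(\cE w)=\Bigl\{i\la\mu,p\ra\,\cE+\sum_{\alpha\in R_\mu}k_\alpha\frac{\la\alpha,\mu\ra}{\la\alpha,\xi\ra}\Bigl(\sum_j\cE\circ\sigma_\alpha^{(j)}-\cE\Bigr)\Bigr\}\,w .
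$$
Multiply by $(\pi_\mu f)(i\xi)$ and integrate by parts. With $f_\alpha=\pi_\mu f/\la\alpha,\cdot\ra$, this gives
\begin{equation}\label{eq2}
\la\mu,p\ra\,\Gamma_{\pi_\mu f}=-\Gamma_{\partial_\mu(\pi_\mu f)}-\sum_{\alpha\in R_\mu}k_\alpha\la\alpha,\mu\ra\Bigl(\sum_j\Gamma_{f_\alpha}\circ\sigma_\alpha^{(j)}-\Gamma_{f_\alpha}\Bigr).
\end{equation}

The polynomials $\pi_\mu$ have no common complex zero $\xi\ne0$. Indeed, the roots orthogonal to $\xi$ span a proper subspace. So they are all orthogonal to some $\mu\in\Omega$, and then $\pi_\mu(\xi)\neq0$. By the Nullstellensatz, the ideal generated by the $\pi_\mu$ contains all homogeneous polynomials of some degree $d$.

By \eqref{eq1}, the first derivatives of $\Phi$ are combinations of the entries of $\Phi$, with simple poles along the mirrors, and of the $\Gamma_f\circ\bg$ with $\deg f=d$. By \eqref{eq2}, the latter are combinations of the entries of $\Phi$, with simple poles along the walls. This is the required system. Its distribution solutions are analytic wherever its coefficients are, and the last assertion follows from \eqref{density}.
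\end{proof}

From now on, $\Psi$ denotes a real linear combination of the $\Gamma\circ\bg$, $\bg\in G^3$.

\begin{lemma}\label{l:removable}
Let $\bx^0$ lie on exactly one of the walls and mirrors, say $t=0$, and choose linear coordinates $(t,\bx')$. Assume that, near $\bx^0$, the distribution $\int\Psi(t,\bx')\psi(\bx')\,d\bx'$ is smooth in $t$ for every test function $\psi$. Then $\Psi$ is analytic near $\bx^0$. The assumption always holds in the case of a mirror.
\end{lemma}

\begin{proof}
Take a small complex polydisc around $\bx^0$ and remove $t=0$. Starting from either real side, $\Phi$ continues along every path as a solution of the system. Its determinations span a finite dimensional space. They have moderate growth as $t\to0$, by Gronwall's lemma, since the pole is simple. Such a function is a finite sum of terms $t^a(\log t)^j\psi_{a,j}$, with $\psi_{a,j}$ holomorphic in the polydisc (see \cite{De}).

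Thus $\Psi$ has, on each side, a convergent expansion in the functions $|t|^a\log^j|t|$, with coefficients analytic in $\bx'$. Pair these expansions with $\psi$. The assumption implies that only nonnegative integer powers of $t$ occur, with the same coefficients on both sides. So $\Psi$ agrees with one analytic function for $t\neq0$, and the assumption also excludes a term supported in $t=0$.

In the case of a mirror $\la\alpha,x_j\ra=0$, the smoothness in $x_j$ was noted in Section \ref{s:background}.
\end{proof}

\section{Singularities along a wall}\label{s:wall}

In this section $k>0$, and $\omega\in\Omega\cap\overline C$ is fixed. We first expand the Dunkl kernel in the direction $\omega$. Write $\xi=s\omega+\zeta$ with $\zeta\in V_L$, and set
$$
\varpi(\xi)=\prod_{\alpha\in R_\omega}\la\alpha,\xi\ra^{k_\alpha},
$$
with principal powers. A vector $X\in V_{\mathbb C}$ is \emph{separating} if the numbers $\la\mu,X\ra$, $\mu\in G\omega$, are distinct.

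\begin{lemma}\label{l:asymp}
There are a real constant $b\ne0$ and matrices $Q_m(x,\eta)$, indexed by $G\times G$, with the following properties. We have $Q_0=I$, and the entries of $Q_m$ are rational in $x$ and polynomial in $\eta\in V_L$, with real coefficients. For every $M$ there is $d$ such that
\begin{multline*}
\varpi(\xi)E(igx,\xi)=b\sum_{m<M}\sum_{h\in G}\frac{Q_m(x,i\zeta)_{g,h}}{(is)^m}\;\frac{e^{is\la\omega,hx\ra}}{\varpi(ihx)}\,E_L(i(hx)_L,\zeta)\\
+O\bigl((1+|\zeta|)^ds^{-M}\bigr)
\end{multline*}
for $s\ge\mathrm{const}\,(1+|\zeta|)^d$, locally uniformly in separating $x\in V$.
\end{lemma}

\begin{proof}
Let $X$ be separating and let $Y_g(s)=\varpi(\xi)E(gX,\xi)$. By \eqref{eigen} in the variable $\xi$, we have $Y'=(\Lambda+W)Y$, where
$$
\Lambda=\operatorname{diag}\la\omega,gX\ra,\qquad
(WY)_g=\sum_{\alpha\in R_\omega}k_\alpha\frac{\la\alpha,\omega\ra}{\la\alpha,\xi\ra}\,Y_{\sigma_\alpha g}.
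$$
Split the matrices into blocks according to the cosets $G_Lg$. Then $\Lambda$ is scalar on each block, with distinct values. The diagonal blocks of $W=\sum_{j\ge0}W_j(\zeta)s^{-j-1}$ vanish. Hence the equations
$$
[Q_{m+1},\Lambda]=mQ_m+\sum_{j=0}^mW_jQ_{m-j},\qquad Q_0=I,
$$
have a unique solution. Indeed, the diagonal blocks of the $m$th equation determine those of $Q_m$ for $m\ge1$, and its other blocks determine those of $Q_{m+1}$. The matrices $Q_m(X,\zeta)$ are rational in $X$ and polynomial in $\zeta$, with real coefficients. By homogeneity, $Q_m(ix,\zeta)=i^{-m}Q_m(x,i\zeta)$.

For $M\ge1$, the substitution $Y=(\sum_{m\le M}Q_ms^{-m})Z$ gives
\begin{equation}\label{Z}
Z'=\bigl\{\Lambda+O\bigl((1+|\zeta|)^ds^{-M-1}\bigr)\bigr\}Z
\end{equation}
for $s\ge s_0=\mathrm{const}\,(1+|\zeta|)^d$. If $X=ix$, then $\Lambda$ is skew Hermitian, and $Z(s_0)$ is polynomially bounded in $\zeta$ by (P1). So $e^{-s\Lambda}Z$ converges, with an error of the stated form. It remains to identify the limit.

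For this purpose, let $X\in\overline C+iV$ be separating, and let $\zeta$ be complex and bounded. The entries of $\Lambda-\la\omega,X\ra$ have nonpositive real parts. By \eqref{Z}, the vector $\widetilde Y=e^{-s\la\omega,X\ra}Y$ is bounded, and $\widetilde Y_1$ converges locally uniformly to a limit $v(X,\zeta)$. This limit is continuous, it is holomorphic in $\zeta$, and it is holomorphic in $X$ where $\Re X\in C$. In the latter region, $\widetilde Y_g\to0$ for $g\notin G_L$.

For $\eta\in V_L$, equation \eqref{eigen} in the variable $\xi$ reads
$$
T_{L,\eta}\widetilde Y_1=\la\eta,X\ra\widetilde Y_1+\sum_{\alpha\in R_\omega}k_\alpha\frac{\la\alpha,\eta\ra}{\la\alpha,\xi\ra}\,\widetilde Y_{\sigma_\alpha} .
$$
Letting $s\to+\infty$, we get $v(X,\zeta)=v(X,0)E_L(X_L,\zeta)$. For $\zeta=0$ and $\eta\in V$, equation \eqref{eigen} in the variable $X$ reads
$$
\partial_\eta\widetilde Y_1=-\sum_{\alpha\in R_\omega}k_\alpha\frac{\la\alpha,\eta\ra}{\la\alpha,X\ra}\,(\widetilde Y_1-\widetilde Y_{\sigma_\alpha}),
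$$
because $E(X,s\omega)$ is $G_L$--invariant in $X$. Hence $v(X,0)=b/\varpi(X)$ where $\Re X\in C$, and also for $X\in iV$ by continuity. For $X=ix$, the $h$th component of the limit of $e^{-s\Lambda}Z$ is $v(ihx,\zeta)$. This gives the formula.

The constant $b$ is real, as one sees by taking $X$ real. It is not zero because, for $X=ix$, a nonzero solution of \eqref{Z} cannot tend to $0$.
\end{proof}

\begin{proposition}\label{p:wall}
Let $\bx^0$ be a generic point of the wall $t(\bx)=\la\omega,p(\bu\bx)\ra=0$, and let $\phi$ be a real test function supported near $\bx^0$. Then
\begin{equation}\label{expansion}
A(s)=\la\Psi,\phi\,e^{-ist}\ra\;\sim\;e^{i\pi\nu_k(t)}\sum_{m\ge0}b_m(\phi)\,(is)^{-\kappa-m}\qquad\text{as }s\to+\infty,
\end{equation}
with real coefficients $b_m(\phi)$. Moreover:
\begin{itemize}
\item[(i)] if $\Gamma_L$ vanishes near the $G_L^3$--orbit of $(\bu\bx^0)_L$, then all the $b_m(\phi)$ vanish;
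\item[(ii)] if $\Psi=K$, then, for some constant $c'\neq0$,
$$
b_0(\phi)=c'\int_{t=0}\phi(\bx)\,K_L((\bu\bx)_L)\prod_j|\varpi(iu_jx_j)|^{-1} .
$$
\end{itemize}
\end{proposition}

\begin{proof}
We may take $\Psi=\Gamma\circ\bg$. Then $A(s)=\int B_\bg(s,\xi)\,w(\xi)\,d\xi$, where
$$
B_\bg(s,\xi)=\int\cE(\bg\bx,\xi)\,\phi(\bx)\,e^{-ist(\bx)}\,d\bx .
$$
On $C$, equation \eqref{eigen} expresses $(\partial_\eta-i\la g\eta,\xi\ra)E(igx,\xi)$ as a combination of the $E(ihx,\xi)$, with smooth coefficients independent of $\xi$. So one integration by parts in $x_1$ expresses $(g_1^{-1}\xi-s\mu_1)B_\bg$ through integrals of the same type, with other test functions. By iteration,
$$
|B_\bg(s,\xi)|\le C_M\bigl(1+\operatorname{dist}(\xi,sG\omega)\bigr)^{-M}\qquad\forall\,M .
$$

Fix $\varepsilon>0$. Up to $O(s^{-\infty})$, we may restrict $\xi$ to neighborhoods of size $s^\varepsilon$ of the points of $sG\omega$. By $G$--invariance, each of these can be moved to
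$$
\xi=(s+r)\omega+\zeta,\qquad|r|,|\zeta|\le s^\varepsilon .
$$
This replaces $\bg$ by $(gg_1,gg_2,gg_3)$, where $g$ runs through representatives of $G_L\backslash G$.

In this region $w(\xi)=\varpi(\xi)^2w_L(\zeta)$. Apply Lemma \ref{l:asymp} to the three factors of $\cE$. Then expand $\varpi(\xi)^{-1}$ and the powers of $s+r$ in powers of $(is)^{-1}$. Given $M$, we may choose $\varepsilon$ so small that, up to $O(s^{1-M})$, $A(s)$ is a finite sum of terms
$$
\frac{s^{-\kappa}}{(is)^m}\iint P(ir,i\zeta)\Bigl\{\int e^{is(t_\bh-t)}\,e^{irt_\bh}\,\frac{\cE_L((\bh\bx)_L,\zeta)}{\prod_j\varpi(ih_jx_j)}\,\chi(\bx)\phi(\bx)\,d\bx\Bigr\}\,w_L(\zeta)\,dr\,d\zeta .
$$
Here $\bh\in G^3$, $t_\bh(\bx)=\la\omega,p(\bh\bx)\ra$, $P$ is a real polynomial and $\chi$ is a real smooth function.

If $t_\bh\neq t$, integration by parts in $\bx$ shows that the term is $O(s^{-\infty})$. If $t_\bh=t$, then $\bh\in G_L^3\bu$. Counting the signs of the $\la\alpha,u_jx_j\ra$, we find
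$$
s^{-\kappa}\prod_j\varpi(ih_jx_j)^{-1}=e^{i\pi\nu_k(t)}\,(is)^{-\kappa}\prod_j|\varpi(iu_jx_j)|^{-1}.
$$
The inner integral is now independent of $s$, and it is rapidly decreasing in $(r,\zeta)$ by integration by parts in $x_1$. So we may integrate over all $(r,\zeta)$. What remains is the pairing of a real test function with a real combination of the distributions $\delta^{(j)}(t)\,\Gamma_{L,f}((\bh\bx)_L)$.

This proves \eqref{expansion}. It also proves (i), in view of \eqref{eq1}. Finally (ii) follows from $Q_0=I$ and $b\ne0$, by summing over $\bg$.
\end{proof}

\begin{corollary}\label{c:wall}
Assume that $\Psi$ is not analytic at the generic point $\bx^0$ of the wall $t=0$.
\begin{itemize}
\item[(i)] The support of $\Gamma_L$ meets the $G_L^3$--orbit of $(\bu\bx^0)_L$.
\item[(ii)] If $\Psi$ vanishes on the adjacent cell where $t<0$, then $\nu_k(t)\in\mathbb Z$.
\end{itemize}
\end{corollary}

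\begin{proof}
We have $A(-s)=\overline{A(s)}$ for real $s$. If all the $b_m(\phi)$ vanished for all $\phi$, then $A$ would be rapidly decreasing, and $\Psi$ would be analytic by Lemma \ref{l:removable}. This proves (i).

For (ii), choose $\phi$ with a nonzero expansion, and let $b_m$ be its first nonzero coefficient. Since $\phi\Psi$ is supported in $t\ge0$, the function $(is)^{\kappa+m}A(s)$ is holomorphic and polynomially bounded in the lower half-plane. It tends to $b_me^{\pm i\pi\nu_k(t)}$ as $s\to\pm\infty$. By the Phragm\'en--Lindel\"of principle it is bounded, and by Lindel\"of's theorem the two limits are equal.
\end{proof}

\section{An exact support theorem for generalized translations}\label{s:support}

For $x,y\in V$, let
$$
P(x,y)=\{\,z\in V\mid(x_+,y_+,(-z)_+)\in\cH\,\}.
$$
This set is $G$--invariant and does not depend on $k$. Its intersection with $\overline C$ is a convex polytope.

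We say that $k>0$ is \emph{nonresonant} if, for all $m_\alpha\in\{-1,0,1,2\}$,
$$
\sum_{\alpha\in R^+}m_\alpha k_\alpha\in\mathbb Z\quad\Longrightarrow\quad\sum_{\alpha\in R^+}m_\alpha=0 .
$$
This condition excludes only a locally finite union of affine hyperplanes. It holds for constant irrational $k$, and it passes to parabolic subgroups.

\begin{theorem}\label{t:main}
Let $G$ be any finite reflection group.
\begin{itemize}
\item[(i)] For all $k\ge0$ and all $x,y\in V$, we have $\supp\gamma_{x,y}\subset P(x,y)$.
\item[(ii)] If $k$ is nonresonant, then $\supp\gamma_{x,y}=P(x,y)$ for almost all $(x,y)$.
\item[(iii)] If $k$ is nonresonant or $k\equiv1$, then $\supp\gamma^G_{x,y}=P(x,y)$ for almost all $(x,y)$. Moreover, for all regular $x$ and $y$,
$$
\bigcup_{g,h\in G}\supp\gamma_{gx,hy}=P(x,y).
$$
\end{itemize}
\end{theorem}

\begin{remark}
The Horn forms in which two of the $u_j$ are trivial give, in the dominance order,
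$$
z_+\preccurlyeq x_++y_+,\qquad z_+\succcurlyeq x_++g_0y_+,\qquad z_+\succcurlyeq y_++g_0x_+ .
$$
This is the bound of \cite{AAS}, which therefore also holds for noncrystallographic groups. There are further inequalities already for $A_2$. In the nonresonant case, (iii) shows that, for regular $x$ and $y$, no better bound in terms of $x_+$ and $y_+$ exists.
\end{remark}

\begin{proof}
We first prove the following three statements, by induction on $N$. They are trivial for $N=0$.
\begin{itemize}
\item[(A)] Part (i) holds. In particular, $\Gamma$ vanishes outside $G^3\cH$.
\item[(B)] $F\not\equiv0$ on each cell contained in $\cH$.
\item[(C)] If $k$ is nonresonant, then $K\not\equiv0$ on each cell contained in $\cH$.
\end{itemize}
Say that a generic point $\bx^0$ of the wall $t=0$ is \emph{active for $t$} if $(\bu\bx^0)_L\in\cH_L$. By Corollary \ref{c:wall}(i) and (A) for $G_L$, a generic point where some $\Psi$ is not analytic is active, both for $t$ and for $-t$.

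\smallskip\noindent
\textit{Step 1: active points.}
Let $\bx^0$ be active for $t$. By (B) for $G_L$, Lemma \ref{l:thom}(ii) applies, so $D_tF\neq0$ near $\bx^0$. Hence $F\neq0$ near $\bx^0$, and $\vartheta_t\neq0$. Together with Lemma \ref{l:thom}(i), this gives
\begin{equation}\label{active}
\bx^0\in\cH,\qquad\nu(t)\ge0,\qquad\text{and $t$ is a Horn form if }\nu(t)=0 .
\end{equation}

\smallskip\noindent
\textit{Step 2: proof of {\rm(A)}.}
Assume first that $k>\frac12$. Let $t$ be a Horn form such that the convex set $U=C^3\cap\{t<0\}$ is not empty. By \eqref{active}, $U$ contains no active point. So each $\Gamma\circ\bg$ is analytic on $U$ minus finitely many subspaces of codimension $2$, which is a connected set.

The form $t$ is negative on some extreme ray of the simplicial cone $\overline C^{\,3}$. On such a ray two of the $x_j$ vanish. By (P3), $\Gamma\circ\bg$ vanishes near this ray. Hence it vanishes on all the cells in $U$, and therefore on all the cells outside $\cH$.

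Let $x$ and $y$ be regular. By (P2) and $k>\frac12$, the function $E(ix,\cdot)E(iy,\cdot)$ belongs to $L^2(w)$. By Plancherel's theorem, $\gamma_{x,y}$ is absolutely continuous. Its density \eqref{density} vanishes almost everywhere outside $P(x,y)$, which proves (i) in this case. Since $(\tau_xf)(y)$ is continuous in $(x,y)$ and $\cH$ is closed, (i) follows for all $x$ and $y$.

Finally, fix $f\in C_c^\infty(V)$ with support disjoint from $P(x,y)$. For complex $k$, the function $|\xi|^{2m}\mathcal Df$ is the transform of $(-\sum_jT_j^2)^mf$, which is polynomial in $k$. Together with (P1), this shows that $c^2(\tau_xf)(y)$ is holomorphic for $\Re k>0$ and continuous for $\Re k\ge0$. As it vanishes for real $k>\frac12$, it vanishes for all $k\ge0$.

\smallskip\noindent
\textit{Step 3: proof of {\rm(B)}.}
Since $F$ is a nonzero function, it is nonzero on some cell of $\cH$. By convexity, any two cells of $\cH$ are joined by a chain of cells of $\cH$ with common facets. So if (B) fails, there are two adjacent cells of $\cH$ such that $F$ vanishes on exactly one of them.

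Choose a generic point of their common facet, and let $t<0$ on the cell where $F=0$. This point is active for $t$ and for $-t$. If $\nu(t)>0$, then $\nu(-t)<n$. Lemma \ref{l:thom}(ii), applied to $-t$, then shows that $F\not\equiv0$ on the side $t<0$, which is false. Hence, by \eqref{active}, $\nu(t)=0$ and $t$ is a Horn form. This is impossible, since $t<0$ on a cell of $\cH$.

\smallskip\noindent
\textit{Step 4: proof of {\rm(C)}.}
Let $k$ be nonresonant. We claim that
\begin{equation}\label{allornone}
\text{each $\Psi$ vanishes either on all the cells of $\cH$ or on none of them.}
\end{equation}
Otherwise choose two adjacent cells and a form $t$ as in Step 3. The chosen generic point is active, and $\nu_k(t)\in\mathbb Z$ by Corollary \ref{c:wall}(ii). By \eqref{index} and nonresonance, $\nu(t)=0$. So $t$ is a Horn form by \eqref{active}, and we reach the same contradiction.

By (P3) and (B), some cells lie outside $\cH$. Choose a generic point on a facet which separates one of them from a cell of $\cH$. This point is active, since $F$ is not analytic there. By (C) for $G_L$ and Proposition \ref{p:wall}(ii) with $\Psi=K$, we have $b_0(\phi)\neq0$ for some $\phi$. Then $A(s)$ is not a polynomial, so $\phi K$ is not supported in the wall. By (A), $K$ is nonzero on the adjacent cell of $\cH$. Now (C) follows from \eqref{allornone}, and the induction is complete.

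\smallskip\noindent
\textit{Step 5: removing the symmetrization.}
We show that, for nonresonant $k$, no $\Gamma\circ\bg$ vanishes on a cell of $\cH$. Both $\Gamma$ and $\cH$ split as products over the irreducible components of $R$. In rank one, the assertion is clear from R\"osler's formula for $\gamma_{x,y}$ (see \cite{R1} or \cite[Section 4]{AAS}). So assume that $R$ is irreducible and $N\ge2$.

Part (i) for $k=0$ says that
\begin{equation}\label{flat}
(x_+,y_+,(-x-y)_+)\in\cH\qquad\forall\,x,y\in V .
\end{equation}
Let $\alpha$ be a simple root. Take $x_1\neq0$ in $\overline C\cap\alpha^\perp$, and take $x_2\in C$ far from the mirrors. By \eqref{flat} and convexity, $\cH$ contains $(x_1,x_2,-g_0(x_2+v))$ for all $v$ in the convex hull of $Gx_1$. This hull has nonempty interior, by irreducibility. Hence some cell of $\cH$ has a facet in the mirror $\la\alpha,x_1\ra=0$.

By Lemma \ref{l:removable}, $\Gamma\circ\bg$ is analytic across this facet. So, by \eqref{allornone}, if $\Gamma\circ\bg$ vanishes on a cell of $\cH$, then $\Gamma\circ\bg\sigma_\alpha^{(1)}$ vanishes on all of them. The same holds for the other two variables. As the simple reflections generate $G$, it would follow that $K$ vanishes on all the cells, which contradicts (C).

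\smallskip\noindent
\textit{Step 6: conclusion.}
By \eqref{flat}, $\cH$ projects onto $\overline C^{\,2}$. Thus, for regular $x$ and $y$, the set $P(x,y)$ is the closure of the set of $z$ such that $(x_+,y_+,(-z)_+)$ lies in a cell of $\cH$. The zeros of a nonzero analytic function on a cell form a null set. So (ii) and the first assertion of (iii) follow from (B), (C), Step 5 and Fubini's theorem.

For the last assertion, the union is closed and $G$--invariant. If it is smaller than $P(x,y)$, it misses a point $z$ such that $\bx=(x_+,y_+,(-z)_+)$ lies in a cell of $\cH$. By \eqref{eq1} in the third variable, $\Phi(\bx)=0$. By Theorem \ref{t:analytic}, $\Phi$ then vanishes on the whole cell. This contradicts (B) or (C).
\end{proof}

\begin{remark}
In type $A$, with $k=\beta/2$, the distribution $\gamma^G_{x,y}$ is the $\beta$--addition of the spectra $x$ and $y$ (see \cite{GM}). For irrational $\beta$ and almost all spectra, its support is thus the classical Horn polytope, up to permutations. For $k\equiv1$ and any $G$, it is the measure given by the Littlewood--Richardson rule for continuous crystals \cite{BBO}. Theorem \ref{t:main} describes its support by inequalities, including for $H_3$ and $H_4$.
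\end{remark}

\begin{remark}
For resonant $k$, the phase in \eqref{expansion} may be real along a wall inside $\cH$, and Step 4 no longer excludes holes. For $k\equiv1$, Step 3 replaces it in part (iii). We have no such substitute in general.
\end{remark}

\end{document}
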